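\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\ExtIm}{\mathrm{ExtIm}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wh}{\widehat}

\title{A short proof of the general\\ Stone-type duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Caramello's general duality theorem between categories of posets and categories of locales, including the description of the objects and arrows of the dual category. Apart from the construction of the frame of ideals, the proof uses one lemma on extending maps from a basis of a frame and one on recognizing a basis by a compactness property. It requires no topos theory. It also isolates a single condition from which the duality follows, and this condition can be met whenever every isomorphism between the locales comes from the posets.
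\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the theorem behind the method for generating Stone-type dualities in Caramello's paper \cite{Car}. One starts from a category $\K$ of posets, each carrying a subcanonical Grothendieck topology, and sends each poset to its frame of ideals. The resulting functor $A:\K^{\mathrm{op}}\to\Loc$ is an isomorphism onto its image \cite[Theorem 3.5]{Car}. When the topologies are induced in a suitable sense by an invariant $C$, the `$C$-compact' elements provide an inverse to $A$ \cite[Theorem 3.27]{Car}, and the locales and maps on the other side of the duality can be described intrinsically \cite[Theorem 3.28]{Car}. We prove these three statements, with their original hypotheses, as Theorem \ref{main}.

The original proof has two layers. The first is topos-theoretic: it uses the equivalence between sheaves on a poset and sheaves on its frame of ideals, the geometric morphisms induced by morphisms of sites, and the Comparison Lemma. The second, in section 3.3 of \cite{Car}, recovers the poset from the frame. It passes through three auxiliary notions ($J$-compact ideals, adequate invariants and compatible invariants) and three theorems about them (3.7, 3.10 and 3.25); a separate result (Proposition 3.4) then turns a one-sided inverse into an equivalence. The simplest earlier proof known to us is the one outlined in the appendix of \cite{Car}. It replaces the first layer by three frame-theoretic theorems and keeps the second.

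Our proof shortens both layers, as follows.
\begin{enumerate}[(1)]
\item Morphisms of sites are extended from a basis of an \emph{arbitrary} frame, by factoring through a quotient of the frame of lower sets. This one argument gives the functor $A$. Applied to an identity map it replaces the Comparison Lemma, and its uniqueness clause gives both the natural isomorphism of the duality and the description of the arrows.
\item The poset is recovered without reference to a topology. If the subsets of a basis that have a refinement satisfying $C$ are exactly those whose join lies in the basis, then the basis is the set of $C$-compact elements. This takes three sentences to prove, and the hypotheses of the theorem yield its premise at once. None of the three auxiliary notions is needed for the duality.
\end{enumerate}

The ingredients are classical, and our contribution is the reduction of the theorem to them. The frame of ideals and its universal property are in Johnstone \cite[II.2.11]{Joh} for meet-semilattices and in \cite[Theorem 6.2 and appendix]{Car} for preorders. Lemmas \ref{ideals} and \ref{extension} are versions of these results; see also \cite{BS}, and \cite[Appendix B]{Lin} for topologies on a poset as quotients of its frame of lower sets. Treating dualities through lattices with a distinguished join-dense subset is an idea found in Banaschewski and Bruns \cite{BB} and Ern\'e \cite{Ern04}. Lemma \ref{recognition} is what remains of \cite[Theorems 3.7 and 3.10]{Car} when the site is removed. Its prototype is the identification of principal ideals with compact elements \cite[II.3.2]{Joh}, which is generalized to subset systems in \cite{WWT,Ern93}. The proof of Theorem \ref{main} assumes no result from these sources.

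\subsection{An overview of the paper}

Section \ref{bases} contains the three lemmas. In section \ref{duality} we state the duality theorem and deduce it from them. Section \ref{further}, which is not part of the proof, gives two examples, a version for pairs of categories of posets, and a converse.

\subsection{Terminology and notation}

Results of \cite{Car} are numbered as in the version dated March 17, 2011.

A \emph{frame} is a complete lattice in which binary meets distribute over all joins, and a frame homomorphism preserves finite meets and all joins. The opposite of the category of frames is $\Loc$; the homomorphism corresponding to a map of locales $g:L\to L'$ is $g^{*}:L'\to L$.

A subset $B$ of a frame $L$ is a \emph{basis} if each element of $L$ is a join of elements of $B$. For $Y\subseteq L$ we put
\[
\dn Y=\{b\in B\mid b\le y\text{ for some }y\in Y\},\qquad \dn y=\dn\{y\},
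\]
and we use the same notation for subsets of any poset $B$. Thus $\dn$ is always computed in the basis, whereas $\bigvee$ is always computed in the frame. The lower sets of a poset $B$ form a frame $\Low(B)$ under union and intersection.

A \emph{sieve} on $b\in B$ is a lower set contained in $\dn b$. A \emph{Grothendieck topology} $J$ specifies a set $J(b)$ of \emph{covering} sieves on each $b$, subject to three axioms:
\begin{itemize}
\item (maximality) $\dn b\in J(b)$;
\item (stability) if $S\in J(b)$ and $a\le b$, then $S\cap\dn a\in J(a)$;
\item (transitivity) if $S\in J(b)$ and $R$ is a sieve on $b$ with $R\cap\dn a\in J(a)$ for all $a\in S$, then $R\in J(b)$.
\end{itemize}
A \emph{$J$-ideal} is a lower set which contains $b$ whenever it includes a member of $J(b)$. The topology is \emph{subcanonical} if every $\dn b$ is a $J$-ideal. Throughout, a \emph{site} is a poset $B$ with a subcanonical topology $J_B$.

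A \emph{morphism of sites} is a monotone map $f:B\to D$ which is flat and preserves covers. Explicitly:
\begin{enumerate}
\item[(M1)] $\dn f(B)=D$;
\item[(M2)] if $d\le f(b)$ and $d\le f(b')$, then $d\le f(a)$ for some $a\le b,b'$;
\item[(M3)] if $S\in J_B(b)$, then $\dn f(S)\in J_D(f(b))$.
\end{enumerate}
An isomorphism of sites is an order isomorphism matching the topologies.

\section{Frames with a basis}\label{bases}

\subsection{Presentations by sites}

\begin{definition}
A site $B$ \emph{presents} a frame $L$ if $B$ is a basis of $L$, with the induced order, and for each sieve $S$ on each $b\in B$
\begin{equation}\label{presents}
S\in J_B(b)\iff \bigvee S=b.
\end{equation}
\end{definition}

Let $\wh B$ be the set of $J_B$-ideals of a site $B$, ordered by inclusion; in \cite{Car} it is written $Id_{J_B}(B)$. We regard $B$ as a subposet of $\wh B$ through the \emph{canonical embedding} $b\mapsto\dn b$.

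\begin{lemma}\label{ideals}
For every site $B$, the poset $\wh B$ is a frame presented by $B$.
\end{lemma}

\begin{proof}
Write $J=J_B$, and for a lower set $U$ put $\overline U=\{b\mid U\cap\dn b\in J(b)\}$. The three axioms show in turn that $\overline U$ includes $U$, is a lower set, and is a $J$-ideal. Any $J$-ideal including $U$ includes $\overline U$. So $\wh B$ is a complete lattice, with intersections as meets and with $\bigvee_k I_k=\overline{\bigcup_k I_k}$.

If $b\in I\cap\bigvee_k I_k$, the covering sieve $\dn b\cap\bigcup_k I_k$ lies in $\bigcup_k(I\cap I_k)$, so $b\in\bigvee_k(I\cap I_k)$. Hence $\wh B$ is a frame. It has $B$ as a basis because $I=\bigcup_{b\in I}\dn b$. Finally, the join of a sieve $S$ on $b$ is $\overline S\subseteq\dn b$, and this equals $\dn b$ exactly when $b\in\overline S$, that is, when $S\in J(b)$.
\end{proof}

\begin{lemma}\label{extension}
Let the sites $B$ and $D$ present frames $L$ and $M$. Each morphism of sites $f:B\to D$ extends to a unique frame homomorphism $L\to M$. In particular, the identity of $B$ extends to an isomorphism $\wh B\to L$.
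\end{lemma}

\begin{proof}
The map $\sigma_L:\Low(B)\to L$, $U\mapsto\bigvee U$, is surjective and preserves joins and the top element. It also preserves binary meets: $\bigvee U\wedge\bigvee V$ is the join of the elements $u\wedge v$ with $u\in U$ and $v\in V$, and each of these is a join of elements of $U\cap V$. So $\sigma_L$ is a frame homomorphism, and likewise $\sigma_M$. By (M1) and (M2), so is $f_!:\Low(B)\to\Low(D)$, $U\mapsto\dn f(U)$.

Define $h(x)=\bigvee f(\dn x)$; this map extends $f$. We claim that $h\sigma_L=\sigma_Mf_!$, that is, $h(\bigvee U)=\bigvee f(U)$ for each lower set $U$. The inequality $\ge$ is clear. For the other, let $b\in B$ with $b\le\bigvee U$. The sieve $S=U\cap\dn b$ has join $\bigvee U\wedge b=b$, so it covers $b$. By (M3) and \eqref{presents}, $f(b)=\bigvee f(S)\le\bigvee f(U)$, which proves the claim.

Since $\sigma_L$ is a surjective homomorphism and $h\sigma_L$ is a homomorphism, $h$ is a homomorphism. It is unique because $B$ is a basis. For the last assertion, the identity of $B$ extends to homomorphisms $\wh B\to L$ and $L\to\wh B$, and these are mutually inverse by uniqueness.
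\end{proof}

\subsection{Recognizing a basis}

An \emph{invariant} $C$ is a property of families of elements of frames which is preserved by frame isomorphisms. The topos-theoretic invariants of \cite{Car} are identified with such properties there (Remark 3.14), the elements of $L$ being the subterminals of $\Sh(L)$.

\begin{definition}[{\cite[Definitions 3.8 and 3.15]{Car}}]
A family $Z$ in a frame $L$ \emph{refines} a family $Y$ if $\bigvee Z=\bigvee Y$ and each member of $Z$ lies below a member of $Y$. It is a \emph{$C$-refinement} if it also satisfies $C$. An element $x$ is \emph{$C$-compact} if every family with join $x$ has a $C$-refinement. We write $L_C$ for the poset of $C$-compact elements.
\end{definition}

Refinement is transitive. Whether a family has a $C$-refinement depends only on its set of members, so we may treat the families to be refined as subsets. For any basis, $\dn Y$ refines $Y$.

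\begin{lemma}\label{recognition}
Let $B$ be a basis of a frame $L$ such that, for all $X\subseteq B$,
\begin{equation}\label{star}\tag{$*$}
X\text{ has a $C$-refinement in }L\iff\bigvee X\in B.
\end{equation}
Then $B=L_C$.
\end{lemma}

\begin{proof}
If $x$ is $C$-compact, then $\dn x$ has a $C$-refinement, so $x=\bigvee\dn x\in B$. Conversely, let $x\in B$ and $\bigvee Y=x$. Then $\bigvee\dn Y=x\in B$, so $\dn Y$ has a $C$-refinement, and this refines $Y$.
\end{proof}

\section{The general duality theorem}\label{duality}

\subsection{The statement}

Let $\K$ be a category of sites, that is, any subcategory of the category of sites and their morphisms. For an arrow $f:B\to D$ of $\K$, let $\wh f:\wh B\to\wh D$ be its extension; it sends an ideal $I$ to the ideal generated by $f(I)$. By the uniqueness in Lemma \ref{extension}, we obtain a functor
\[
A:\K^{\mathrm{op}}\to\Loc,\qquad A(B)=\wh B,\quad A(f)^{*}=\wh f.
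\]
Its \emph{extended image} $\ExtIm(A)$ consists of the locales isomorphic to some $A(B)$, and of the maps obtained from some $A(f)$ by composing with isomorphisms on both sides.

When speaking of $\ExtIm(A)$ we take $\K$ to be \emph{closed under isomorphisms}: an isomorphism of sites whose domain is in $\K$ is an arrow of $\K$.

\begin{remark}
This convention loses no generality. In \cite[Definition 3.3]{Car} the extended image is defined only when $A$ \emph{creates isomorphisms}, meaning that each isomorphism $\wh B\to\wh D$ is $\wh u$ for an isomorphism $u$ of $\K$. In that case Lemma \ref{extension} shows that $\K$ contains all isomorphisms of sites between its objects. Adjoining the isomorphic copies of its objects then gives an equivalent category with the same extended image. This is what allows the poset $L_C$ itself, and not merely a copy of it, to be an object of $\K$.
\end{remark}

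Fix an invariant $C$. Let $P$ be an isomorphism-invariant property of embeddings of a basis in a frame, which holds for the canonical embeddings of all objects of $\K$. The hypotheses of \cite[Theorem 3.27]{Car} are the following, for every $B$ in $\K$.

\begin{enumerate}
\item[(H1)] \emph{The topology $J_B$ is $C$-induced relative to $P$.} That is, suppose that $B$ is embedded as a basis in a frame $L$, that the embedding has property $P$, and that $\bigvee S=b$ whenever $S\in J_B(b)$. Then for $X\subseteq B$, the set $\dn X$ is a covering sieve on some element if and only if $X$ has a $C$-refinement in $L$ made of elements of $B$.
\item[(H2)] If $X\subseteq B$ has a $C$-refinement in $\wh B$, then it has one made of elements of $B$.
\end{enumerate}
If different objects require different properties $P$ in (H1), one takes their conjunction.

\begin{theorem}[Caramello]\label{main}
Let $\K$ be a category of sites.
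\begin{enumerate}
\item[\textup{(i)}] The functor $A$ is faithful and injective on objects, and so is an isomorphism from $\K^{\mathrm{op}}$ onto its image.
\end{enumerate}
Suppose in addition that \textup{(H1)} and \textup{(H2)} hold.
\begin{enumerate}
\item[\textup{(ii)}] The functor $A:\K^{\mathrm{op}}\to\ExtIm(A)$ is an equivalence. An inverse $I_A$ sends a locale $L$ to $L_C$, and a map $g:L\to L'$ to the restriction $L'_C\to L_C$ of $g^{*}$.
\item[\textup{(iii)}] A map $g:L\to L'$ between locales of $\ExtIm(A)$ is in $\ExtIm(A)$ if and only if $g^{*}$ restricts to an arrow $L'_C\to L_C$ of $\K$.
\item[\textup{(iv)}] A locale $L$ is in $\ExtIm(A)$ if and only if some object $B$ of $\K$ is a basis of $L$ consisting of $C$-compact elements, such that
\begin{enumerate}
\item[\textup{(a)}] the embedding $B\subseteq L$ has property $P$;
\item[\textup{(b)}] every family in $L$ whose join lies in $B$ has a $C$-refinement made of elements of $B$;
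\item[\textup{(c)}] $\bigvee S=b$ whenever $S\in J_B(b)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The map $\wh f$ restricts to $f$, so $A$ is faithful. The set of ideals $\wh B$ determines $B$ as its largest member, $\dn b$ as its least member containing $b$, and then $J_B$ by \eqref{presents}.

\medskip
(ii) and (iii). By Lemma \ref{ideals}, (H1) applies to the canonical embedding $B\subseteq\wh B$. For $X\subseteq B$, using (H2), (H1) and \eqref{presents} in this order, we get
\begin{align*}
X\text{ has a $C$-refinement}
&\iff X\text{ has one made of elements of }B\\
&\iff \dn X\text{ is a covering sieve on some element}\\
&\iff \textstyle\bigvee X\in B.
\end{align*}
This is \eqref{star}, so $B=(\wh B)_C$ by Lemma \ref{recognition}.

Since $C$ is an invariant, any isomorphism $\wh B\to L$ carries $B$ onto $L_C$. So for $L$ in $\ExtIm(A)$, the poset $L_C$, with the topology defined by \eqref{presents}, is an object of $\K$ which presents $L$. Let $\varepsilon_L:\wh{L_C}\to L$ be the isomorphism extending the identity of $L_C$, given by Lemma \ref{extension}.

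Let $g:L\to L'$ be a map between locales of $\ExtIm(A)$. If $g$ is isomorphic to some $A(f)$, then $g^{*}$ restricts to an isomorphic copy $L'_C\to L_C$ of $f$, which is an arrow of $\K$. Conversely, if $g^{*}$ restricts to an arrow $f:L'_C\to L_C$ of $\K$, then
\begin{equation}\label{natural}
g^{*}\circ\varepsilon_{L'}=\varepsilon_L\circ\wh f,
\end{equation}
because both sides extend $f$; so $g$ is in $\ExtIm(A)$. This proves (iii), and shows that $\ExtIm(A)$ is a category and $I_A$ a functor. By \eqref{natural}, the maps $\varepsilon_L$ give a natural isomorphism $AI_A\cong 1$. The canonical embeddings give $I_AA\cong 1$, since $B=(\wh B)_C$ and $\wh f$ restricts to $f$.

\medskip
(iv) The conditions are invariant under isomorphism, so for their necessity we may take $L=\wh B$. We know that $B=L_C$ and that (a) and (c) hold. If $\bigvee Y\in B$, then $\dn Y$ is a covering sieve which refines $Y$, and (H1) gives (b).

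For sufficiency, let $S$ be a sieve on $b\in B$ with $\bigvee S=b$. By (b), it has a $C$-refinement made of elements of $B$. Conditions (a) and (c) allow us to apply (H1), so $S\in J_B(b')$ for some $b'$, and $b'=\bigvee S=b$ by (c). Together with (c), this says that $B$ presents $L$. Hence $L\cong\wh B$ by Lemma \ref{extension}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.28]{Car}, the property in (a) may be any invariant property $P'$, true of the canonical embeddings, relative to which $C$ is `$\K$-compatible'. By \cite[Definition 3.21]{Car}, this means that a basis as in (iv), with $P'$ in place of $P$, presents $L$. The proof above covers this formulation: necessity is unchanged, and for sufficiency only the last sentence is needed.
\end{remark}

\section{Further consequences}\label{further}

The proof of parts (ii) and (iii) used (H1) and (H2) only to obtain \eqref{star}. These parts therefore hold whenever the canonical embeddings satisfy \eqref{star}. This condition involves no property $P$ and no other embeddings, and it is often quickest to check it directly.

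\begin{examples}
(a) Give each meet-semilattice $B$ the trivial topology, and let $C$ be `to be a singleton'. Both sides of \eqref{star} say that $X$ has a greatest element. We obtain the localic duality for meet-semilattices of \cite[section 4.5]{Car}.

(b) On a bounded distributive lattice $B$, let a sieve on $b$ be covering if it includes a finite set with supremum $b$, and let $C$ be `to be finite'. By \eqref{presents}, finite suprema in $B$ are joins in $\wh B$. If $X$ has a finite refinement, then $\bigvee X$ is the join of a finite subset of $X$, and so lies in $B$. If $\bigvee X=b\in B$, then $\dn X$ covers $b$, so it includes a finite set with join $b$, which refines $X$. We obtain Stone duality in its localic form \cite[II.3.3]{Joh}.
\end{examples}

The equivalence of \cite[Theorem 5.1]{Car} also follows. Let $\K$ and $\mathcal H$ be classes of sites, closed under isomorphisms, whose canonical embeddings satisfy \eqref{star} for invariants $U$ and $V$ respectively. Suppose that they have the same frames of ideals up to isomorphism. This is the case if they have the same toposes of sheaves up to equivalence, as in \cite{Car}, because the ideals are the subterminal sheaves. Each such frame $L$ is presented both by $L_U\in\K$ and by $L_V\in\mathcal H$.

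Let $\Ext(\K)$ have the sites in $\K$ as objects, and as arrows the morphisms of sites $f:B\to D$ such that $\wh f$ restricts to a morphism of sites $(\wh B)_V\to(\wh D)_V$. Define $\Ext(\mathcal H)$ symmetrically.

\begin{corollary}
The assignments $B\mapsto(\wh B)_V$ and $D\mapsto(\wh D)_U$ define an equivalence $\Ext(\K)\simeq\Ext(\mathcal H)$.
\end{corollary}

\begin{proof}
Let $\mathcal M$ be the category of the frames in question, with those homomorphisms which restrict to morphisms of sites on both the $U$-compact and the $V$-compact elements. Apply parts (ii) and (iii) of Theorem \ref{main} to $\K$ with all morphisms of sites. They show that $L\mapsto L_U$ is an equivalence $\mathcal M\to\Ext(\K)$ with inverse $B\mapsto\wh B$. The same holds for $V$ and $\mathcal H$, and we compose the two equivalences.
\end{proof}

Finally, \eqref{star} can be satisfied in every case where the extended image is defined in \cite{Car}.

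\begin{proposition}
Let $\K$ be a category of sites closed under isomorphisms. Then $A$ creates isomorphisms if and only if there is an invariant $C$ for which all the canonical embeddings satisfy \eqref{star}.
\end{proposition}

\begin{proof}
Given such a $C$, an isomorphism $\wh B\to\wh D$ carries $B$ onto $D$ by Lemma \ref{recognition}, and matches the topologies by \eqref{presents}. It is therefore the extension of an isomorphism of $\K$.

Conversely, suppose that $A$ creates isomorphisms. Say that a family $Y$ in a frame $L$ satisfies $C$ if some isomorphism $L\to\wh D$, with $D$ in $\K$, sends $\bigvee Y$ into $D$. This is an invariant. For $L=\wh B$ every such isomorphism carries $B$ onto $D$, so $Y$ satisfies $C$ exactly when $\bigvee Y\in B$. Refinement preserves joins and every family refines itself, so \eqref{star} follows.
\end{proof}

\section{Conclusions}

The duality theorem separates into two independent facts. A site determines the frame that it presents, and its morphisms extend uniquely; this does not depend on any invariant. The invariant is needed only to locate the basis inside the frame, and condition \eqref{star} suffices for that. The last proposition supplies such an invariant whenever $A$ creates isomorphisms, but it defines the invariant in terms of $\K$ itself. In a particular application, the remaining task is to find one with an independent description, such as finiteness.

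\end{document}
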